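\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nm}{\mathrel{|\!\!\sim}}
\newcommand{\nnm}{\mathrel{|\!\!\not\sim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ol}{\overline}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dom}{\trianglelefteq}
\newcommand{\pair}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\labelenumi}{(\arabic{enumi})}

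\title{Injective preferential structures and nonmonotonic consequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the representation problem for preferential structures in which each valuation occurs at most once. For a countable language and an arbitrary preference relation, one additional first-order rule is sound and complete. This also characterizes the relational partial meet contractions of Alchourr\'on, G\"ardenfors and Makinson. For the smooth partial orders of Kraus, Lehmann and Magidor, and for Shoham's partial orders, no such characterization exists. The representable consequence relations form a complete analytic set, so no countable system of rules defines them, even if the rules are infinitary and range over arbitrary theories.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

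This paper has two goals. We will
\begin{enumerate}
\item characterize the logics, and the theory contractions, that come from a binary relation on the valuations of a countable language;
\item prove that no system of rules can do the same when the relation is required to be smooth, or to be a strict partial order.
\end{enumerate}

Shoham \cite{Sho87} ordered the models of a language and drew conclusions from the minimal models of a premise. Alchourr\'on, G\"ardenfors and Makinson \cite{AGM85} defined relational contraction from a relation on maximal subtheories, which also correspond to single valuations. In both approaches a valuation has one place in the relation. Such structures are called \emph{injective}.

The completeness theorem of Kraus, Lehmann and Magidor \cite{KLM90} for system $P$ gives this up. A valuation may occur in several copies, and they showed that this cannot be avoided. Copies have been a standard device ever since. Gabbay and Schlechta \cite{GS08} tabulate the representation results for general, transitive, smooth, and smooth transitive structures, all obtained with copies. They then reach weaker logics by letting arrows attack arrows, copying both points and arrows. Our starting point is their table, and we ask what becomes of its four rows without copies.

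For finite languages the answer is known. Freund \cite{Fre93} showed that a relation satisfying $P$ has an injective model iff it satisfies weak disjunctive rationality:
\[
(WDR)\qquad \ol{\ol{\phi\vee\psi}}\ \subseteq\ \ol{\ol{\ol{\phi}}\cup\ol{\ol{\psi}}}.
\]
Here one bar denotes classical closure and two bars nonmonotonic closure. Rott \cite{Rot93} characterized relational contraction in the finite case by the corresponding postulate. Both conditions are forms of Sen's expansion property \cite{Sen71}.

For infinite languages $(WDR)$ is still sufficient \cite{Fre93}, but Pino P\'erez and Uzc\'ategui \cite{PU00} showed that it is not necessary. The characterization of the injective relations has remained open. Zhu and his coauthors \cite{ZXZZ03,ZZ06} state the problem and obtain limits on what rules of certain syntactic types can achieve. We know of no earlier characterization of relational contraction in the infinite case either.

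As in these papers, our premises are formulas. If all theories are admitted as premises, then two-element sets of valuations are definable, and an injective preference relation can be read off from them.

Impossibility results for other representation problems are due to Schlechta \cite{Sch04} and Ben-Naim \cite{Ben06}, and Section \ref{sec:large} is in their spirit. The coding of branches in Fact \ref{fact:tree} adapts a known device from the study of infinite matchings; compare \cite{AMS92,HH96}.

\subsection{Introduction to copies}

\begin{example}[\cite{KLM90}]
Take three valuations $x,y_0,y_1$ of a finite language. Put one copy of $x$ above $y_0$ only, and another above $y_1$ only. Then $x$ is minimal in $\{x,y_0\}$ and in $\{x,y_1\}$, but not in their union. One copy of $x$ cannot do this.
\end{example}

\begin{example}
In an infinite language, replace $x$ by a closed set $Q$ of valuations without isolated points. Split $Q$ into two dense parts, and put one part above $y_0$ and the other above $y_1$. Formulas do not distinguish a set from its closure. So the logic is the same as if every point of $Q$ had two copies.
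\end{example}

Thus nearby valuations can stand in for a copy, except at isolated points. For arbitrary relations and countable languages, isolated points turn out to be the only obstacle.

In a smooth or ordered structure, an isolated point also imposes conditions on the points beneath it. These conditions can be met in several ways, and different isolated points compete for the same valuations. We will make this competition encode the search for an infinite branch of a tree.

\subsection{Purpose of this paper}

The new rule is the following restriction of $(WDR)$:
\begin{quote}
$(Iso)$\quad If $\ol{\ol{\ol{\phi}}\cup\{\chi\}}=\ol{\ol{\ol{\psi}}\cup\{\chi\}}$, and this theory is complete and consistent, then $\phi\vee\psi\nnm\neg\chi$.
\end{quote}
For a countably infinite language we prove the following.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
Injective structure & Logic & Reference\\
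\hline
general & $(LLE),(RW),(AND),(SC),(OR),(Iso)$ & Theorem \ref{thm:general}\\
\hline
transitive & the same and one more first-order rule & Proposition \ref{prop:trans}\\
\hline
smooth & complete analytic & Theorem \ref{thm:main}\\
\hline
smooth and transitive & complete analytic & Theorem \ref{thm:main}\\
\hline
strict partial order & complete analytic & Theorem \ref{thm:main}\\
\hline
smooth strict partial order & complete analytic & Theorem \ref{thm:main}\\
\hline
\end{tabular}
\end{center}

Theorem \ref{thm:main} is the main result. Corollary \ref{cor:norules} says precisely which characterizations it excludes. We also show that the first row holds exactly for languages with fewer than $2^{\aleph_0}$ variables, and that no set of infinitary postulates works for all languages. Contraction is treated in Section \ref{sec:agm}.

\section{Choice functions and critical valuations}

\subsection{Formal definitions}

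\begin{definition}
Let $\cL$ be a classical propositional language, $v(\cL)$ its set of variables, and $W$ its set of valuations with the product topology. The closed sets are the model sets $M(T)$ of theories. The clopen sets are the model sets $M(\phi)$ of formulas, and $\cY$ is the set of all of these. The letters $A,B,U$ denote clopen sets. We write $\cl$ for topological closure and $\cont$ for $2^{\aleph_0}$.
\end{definition}

We use two elementary facts throughout. An isolated point of $\cl(X)$ belongs to $X$. A non-empty compact Hausdorff space without isolated points has at least $\cont$ points.

\begin{definition}
A \emph{preferential structure} is a set $\cU$ of states, with a labelling $\ell:\cU\to W$ and an arbitrary binary relation $\prec$.
\begin{enumerate}
\item A state $s$ is \emph{minimal in} $A$ if $\ell(s)\in A$ and there is no $t\prec s$ with $\ell(t)\in A$. The set of labels of these states is $\mu(A)$.
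\item The structure \emph{defines} the relation given by: $\phi\nm\psi$ iff $\mu(M(\phi))\subseteq M(\psi)$.
\item It is \emph{smooth} if, for all $A\in\cY$, every state with label in $A$ is minimal in $A$ or lies above a state minimal in $A$. A \emph{KLM structure} is a smooth strict partial order.
\item It is \emph{full} if $\ell$ is onto, and \emph{injective} if $\ell$ is one-to-one. In the injective case we identify states with their labels and put $D(x):=\{y\in\cU:y\prec x\}$.
\end{enumerate}
\end{definition}

\begin{definition}
System $P$ consists of the following rules.
\begin{center}
\begin{tabular}{ll}
$(LLE)$ & $\vdash\phi\leftrightarrow\phi'$, $\phi\nm\psi\ \Rightarrow\ \phi'\nm\psi$\\
$(RW)$ & $\phi\nm\psi$, $\psi\vdash\psi'\ \Rightarrow\ \phi\nm\psi'$\\
$(AND)$ & $\phi\nm\psi$, $\phi\nm\psi'\ \Rightarrow\ \phi\nm\psi\wedge\psi'$\\
$(SC)$ & $\phi\vdash\psi\ \Rightarrow\ \phi\nm\psi$\\
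$(OR)$ & $\phi\nm\psi$, $\phi'\nm\psi\ \Rightarrow\ \phi\vee\phi'\nm\psi$\\
$(CUM)$ & $\phi\nm\psi\ \Rightarrow\ (\phi\nm\psi'\Leftrightarrow\phi\wedge\psi\nm\psi')$
\end{tabular}
\end{center}
A \emph{choice function} $f$ assigns to each $A\in\cY$ a closed set $f(A)\subseteq A$. A structure \emph{represents} $f$ if $f(A)=\cl\mu(A)$ for all $A\in\cY$. We consider these conditions:
\begin{center}
\begin{tabular}{ll}
$(\mu OR)$ & $f(A\cup B)\subseteq f(A)\cup f(B)$\\
$(\mu CUM)$ & $f(A)\subseteq B\subseteq A\ \Rightarrow\ f(B)=f(A)$\\
$(\mu Iso)$ & $x$ isolated in $f(A)$ and in $f(B)\ \Rightarrow\ x\in f(A\cup B)$
\end{tabular}
\end{center}
\end{definition}

The relations satisfying the first four rules correspond bijectively to the choice functions, by $f(M(\phi))=M(\ol{\ol{\phi}})$. A structure defines the relation iff it represents the function. The rules $(OR)$ and $(CUM)$ correspond to $(\mu OR)$ and $(\mu CUM)$. Every KLM structure defines a relation satisfying $P$ \cite{KLM90}.

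\begin{definition}
For a choice function $f$ and $x\in W$, let
\[
\cY_x:=\{A\in\cY: x\text{ is an isolated point of }f(A)\},\qquad C(x):=W-\bigcup\cY_x .
\]
We call $x$ \emph{critical} if $\cY_x\neq\emptyset$, and write $E$ for the set of critical valuations.
\end{definition}

\subsection{Basic facts}

\begin{fact}\label{fact:pr}
Let $f$ satisfy $(\mu OR)$.
\begin{enumerate}
\item If $A\subseteq B$, then $f(B)\cap A\subseteq f(A)$.
\item If $A\in\cY_x$, $A\subseteq B$ and $x\in f(B)$, then $B\in\cY_x$.
\item If $f$ satisfies $(\mu Iso)$, then $\cY_x$ is closed under binary unions.
\end{enumerate}
\end{fact}

\begin{proof}
(1) We have $f(B)\subseteq f(A)\cup f(B-A)$, and $f(B-A)$ misses $A$. (2) follows from (1), as $A$ is a neighbourhood of $x$. (3) follows from (2).
\end{proof}

\begin{fact}\label{fact:inj}
Let an injective structure represent $f$.
\begin{enumerate}
\item $\mu(A)\cap\mu(B)\subseteq\mu(A\cup B)$.
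\item $f$ satisfies $(\mu OR)$ and $(\mu Iso)$.
\item If $x$ is critical, then $x\in\cU$ and $\cl D(x)=C(x)$. In particular, every isolated point of $C(x)$ lies in $D(x)$.
\end{enumerate}
\end{fact}

\begin{proof}
We have $\mu(A)=\{x\in A\cap\cU:A\cap D(x)=\emptyset\}$. This gives (1), and also $\mu(A\cup B)\subseteq\mu(A)\cup\mu(B)$, hence $(\mu OR)$. If $A\in\cY_x$, then $x\in\mu(A)$. So (1) gives $(\mu Iso)$.

For (3), $x$ is minimal in every member of $\cY_x$, so $x\in\cU$ and $\cl D(x)\subseteq C(x)$. Conversely, suppose $B$ misses $D(x)$, and take $A\in\cY_x$. Then $x\in\mu(A\cup B)$, so $A\cup B\in\cY_x$ by Fact \ref{fact:pr}(2). Hence $B$ misses $C(x)$.
\end{proof}

\section{Injective preferential structures}

\subsection{Results on not necessarily smooth structures}

\begin{construction}\label{con:wit}
Suppose $|v(\cL)|<\cont$, and let $f$ satisfy $(\mu OR)$ and $(\mu Iso)$. Each critical $x$ is determined by a pair $(A,U)$ with $f(A)\cap U=\{x\}$, so $|E|<\cont$. Fix a set $E'\supseteq E$ of fewer than $\cont$ valuations.

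Call $(A,U)$ \emph{free} if $f(A)\cap U$ is non-empty and has no isolated point. Such a set has at least $\cont$ points, and there are fewer than $\cont$ free pairs. So we can choose, by recursion, pairwise distinct \emph{witnesses}
\[
w(A,U)\in (f(A)\cap U)-E'
\]
for all free pairs. Let $S$ consist of the critical valuations and the witnesses. Put
\[
O(x):=\bigcup\cY_x\quad(x\in E),\qquad O(w(A,U)):=A .
\]
\end{construction}

\begin{lemma}\label{lem:dense}
In Construction \ref{con:wit}:
\begin{enumerate}
\item If $U$ meets $f(A)$, there is $x\in S\cap U\cap f(A)$ with $A\in\cY_x$ or $x=w(A,U)$.
\item The set $m(A):=\{x\in S:x\in A\subseteq O(x)\}$ is a dense subset of $f(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Either $(A,U)$ is free, or $f(A)\cap U$ has an isolated point, which is then isolated in $f(A)$.

(2) Let $x\in m(A)$. There is $B\supseteq A$ with $x\in f(B)$. For a witness take $B=O(x)$. For critical $x$ use compactness of $A$ and Fact \ref{fact:pr}(3). So $x\in f(A)$ by Fact \ref{fact:pr}(1). Density follows from (1).
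\end{proof}

\begin{theorem}\label{thm:general}
Let $|v(\cL)|<\cont$. A choice function is represented by an injective structure iff it satisfies $(\mu OR)$ and $(\mu Iso)$. The structure can be taken full.
\end{theorem}

\begin{proof}
Necessity is Fact \ref{fact:inj}(2). For sufficiency, apply Construction \ref{con:wit} with $E'=E$. Let $\cU:=W$. Put $D(x):=W-O(x)$ for $x\in S$, and $D(x):=W$ otherwise. Then $\mu(A)=m(A)$, and Lemma \ref{lem:dense}(2) applies.
\end{proof}

\begin{remark}
The proof uses only that $W$ is the Stone space of a Boolean algebra with fewer than $\cont$ elements. So it also covers countable first-order languages, with complete theories in place of valuations.
\end{remark}

Transitivity alone, without irreflexivity, requires one further condition.

\begin{proposition}\label{prop:trans}
Let $\aleph_0\le|v(\cL)|<\cont$. A choice function is represented by a transitive injective structure iff it satisfies $(\mu OR)$, $(\mu Iso)$ and
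\begin{quote}
$(\mu IsoT)$\quad if $x,z$ are critical and $z$ is isolated in $C(x)$, then $C(z)\subseteq C(x)$.
\end{quote}
\end{proposition}

\begin{proof}
(A) Necessity. By Fact \ref{fact:inj}(3), $z\prec x$. So $D(z)\subseteq D(x)$, and we take closures.

(B) Sufficiency. Let $E'$ consist of $E$ and the isolated points of the sets $C(x)$, $x\in E$. Then $|E'|<\cont$. Apply Construction \ref{con:wit}, and put $\cU:=W$, $N:=W-S$, and
\[
D(x):=\begin{cases}
\{x\} & \text{if } x\in N,\\
N-O(x) & \text{if $x$ is a witness},\\
(N\cap C(x))\cup\{z\in E\cap C(x):C(z)\subseteq C(x)\} & \text{if } x\in E.
\end{cases}
\]
In each case $y\in D(x)$ implies $D(y)\subseteq D(x)$, so the relation is transitive.

Let $x\in S$. We show that $D(x)$ is dense in $W-O(x)$. Suppose $U-O(x)\ne\emptyset$. If this closed set has no isolated point, it meets $N$, since $|S|<\cont$, and so it meets $D(x)$. Otherwise let $z$ be an isolated point of it. As $W$ has no isolated points, $O(x)$ is not clopen, so $x$ is critical and $z$ is isolated in $C(x)$. Thus $z\in E'$, so $z\in N\cup E$. In either case $z\in D(x)$, using $(\mu IsoT)$ if $z\in E$.

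Points of $N$ are never minimal. Hence again $\mu(A)=m(A)$.
\end{proof}

\subsection{Results on smooth structures and partial orders}\label{sec:smooth}

We begin with a sufficient condition, which shows where the difficulty lies.

\begin{definition}
Write $B\dom A$ if $f(A\cup B)\subseteq A$. A critical $x$ is \emph{principal} if there is $A_x\in\cY_x$ with $B\dom A_x$ for all $B\in\cY_x$.
\end{definition}

The relation $\dom$ is the comparison of premises from \cite{KLM90}, and the next proof adapts the canonical model of that paper.

\begin{proposition}\label{prop:principal}
Let $|v(\cL)|<\cont$, and let $f$ satisfy $(\mu OR)$, $(\mu CUM)$ and $(\mu Iso)$. If all critical valuations are principal, then $f$ is represented by an injective KLM structure.
\end{proposition}

\begin{proof}
(1) The relation $\dom$. If $B\dom A$, then $f(A\cup B\cup B')\subseteq A\cup B'$ for every clopen $B'$, by $(\mu OR)$. So $(\mu CUM)$ gives $f(A\cup B\cup B')=f(A\cup B')$. It follows that $\dom$ is transitive, and that $B,B'\dom A$ implies $B\cup B'\dom A$. Also $B\subseteq A$ implies $B\dom A$.

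(2) The construction. Apply Construction \ref{con:wit} with $E'=E$, and put $A_x:=A$ for $x=w(A,U)$. Then $x\in f(A_x)$ for all $x\in S$. For $x\in S$ we have:
\begin{itemize}
\item[(a)] if $x\in B\dom A_x$, then $x\in f(B)$;
\item[(b)] if $x\in B\dom A\dom A_x$, then $x\in A$.
\end{itemize}
Indeed, (a) follows from $f(A_x)=f(A_x\cup B)$ and Fact \ref{fact:pr}(1), and (b) follows by applying (a) to $A\cup B$. Define on $S$
\[
y\prec x\quad:\Leftrightarrow\quad A_x\dom A_y\ \text{ and }\ y\notin A_x .
\]
This relation is irreflexive, and it is transitive by (b).

(3) Representation. Let $x\in S\cap B$. If $B\dom A_x$, then $x$ is minimal in $B$, by (b) applied to any $y\prec x$. Otherwise $f(A_x\cup B)$ meets $B-A_x$. Lemma \ref{lem:dense}(1) then gives $y\in S\cap(B-A_x)$ with $A_x\cup B\dom A_y$. So $y\prec x$, and $y$ is minimal in $B$.

Thus the structure is smooth, and $\mu(B)=\{x\in S\cap B:B\dom A_x\}$. This set is contained in $f(B)$ by (a), and dense in it by Lemma \ref{lem:dense}(1).
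\end{proof}

In a finite language $(\mu Iso)$ makes all critical valuations principal, so Freund's finite theorem is a special case. At the other extreme, the proposition covers every relation satisfying $P$ that has no critical valuations.

For the rest of this subsection $v(\cL)$ is countably infinite, so $W$ is a Cantor space. We now construct critical valuations that are not principal and compete with each other.

\begin{definition}
Let $H:=\omega^{<\omega}\cup\{\infty\}$ be the one-point compactification of the discrete set of finite sequences. We fix a countable set $I$ of \emph{demands}. Each demand $i$ has a non-empty closed set $F_i\subseteq H$ and a colour $c_i\in\{0,1,2\}$. Here $t$ ranges over $\omega^{<\omega}$.
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
demand & closed set & colour\\
\hline
$a_t$ & the children of $t$, the point $\infty$, and $t$ itself unless $t=\emptyset$ & $|t|\bmod 2$\\
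$b_t$ & $\{t\}$ & $|t|\bmod 2$\\
$*$ & $\{\infty\}$ & $2$\\
\hline
\end{tabular}
\end{center}
A \emph{selection} for $J\subseteq I$ is a family $h=(h_i)_{i\in J}$ with $h_i\in F_i$. It is \emph{proper} if $c_i\ne c_j$ implies $h_i\ne h_j$. For a tree $T\subseteq\omega^{<\omega}$, let $J(T):=I-\{b_t:t\in T\}$.
\end{definition}

Note that $F_i\cap F_j$ is finite whenever $i\neq j$.

\begin{fact}\label{fact:tree}
$J(T)$ has a proper selection iff $T$ has an infinite branch.
\end{fact}

\begin{proof}
Let $(t_n)$ be an infinite branch, with $t_0=\emptyset$. Let $a_{t_n}$ select $t_{n+1}$. For $t$ off the branch, let $a_t$ select $t$. The other demands have no choice. This selection is proper.

Conversely, take a proper selection. Because of $*$, no $a_t$ selects $\infty$. Put $t_0:=\emptyset$, and let $t_{n+1}$ be the point selected by $a_{t_n}$. By induction, $t_{n+1}$ is a child of $t_n$: for $n>0$, the point $t_n$ is already selected by $a_{t_{n-1}}$, which has the other colour. The demand $b_{t_{n+1}}$ differs in colour from $a_{t_n}$ and could only select $t_{n+1}$. So it is not in $J(T)$, which means $t_{n+1}\in T$.
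\end{proof}

The next lemma is the technical core of the paper.

\begin{lemma}\label{lem:core}
There are relations $\nm_J$, for $J\subseteq I$, with the following properties.
\begin{enumerate}
\item Each $\nm_J$ is defined by a full KLM structure, and so satisfies $P$.
\item If $J$ has a proper selection, then $\nm_J$ is defined by a full injective KLM structure in which every chain has at most five elements.
\item If $\nm_J$ is defined by an injective structure which is smooth or is a strict partial order, then $J$ has a proper selection.
\item For given $\phi,\psi$, the truth of $\phi\nm_J\psi$ depends only on $J\cap I_0$, for some finite $I_0\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(A) The construction.}

(A.1) The points. Let $X$ be a Cantor space. Choose disjoint non-empty clopen sets $P_0,P_1,P_2\subseteq X$ whose union has a non-empty complement $X'$, and choose $p_c\in P_c$. Embed $H$ in $X'$.

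For each $i\in I$ choose a point $d_i\in X'$ and countable sets $R_i^0,R_i^1\subseteq X'$ with
\[
\cl(R_i^\varepsilon)=R_i^\varepsilon\cup F_i\qquad(\varepsilon=0,1),
\]
so that $H$, the sets $\{d_i\}$ and the sets $R_i^\varepsilon$ are pairwise disjoint. To obtain $R_i^\varepsilon$, list $F_i$ as $(k_n)$ with every point repeated infinitely often. Then choose the $n$-th point of $R_i^\varepsilon$ within distance $2^{-n}$ of $k_n$, avoiding the countably many points already used. Put
\[
R_i:=R_i^0\cup R_i^1\cup\{d_i\},\qquad C_i^\varepsilon:=R_i^\varepsilon\cup F_i\cup\{d_i,p_{c_i}\}.
\]
The set $C_i^\varepsilon$ is closed, $d_i$ is isolated in it, and
\begin{equation}\label{eq:meet}
C_i^0\cap C_i^1=F_i\cup\{d_i,p_{c_i}\}.
\end{equation}

(A.2) A structure $\cB$ with copies. Its labels lie in $X$. Its states are:
\begin{itemize}
\item $p_c$ for $c<3$, with label $p_c$ and nothing below it;
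\item $\pair{k,c}$ for $k\in H$ and $c<3$, with label $k$, above exactly $p_c$;
\item $\pair{r,k}$ for $i\in I$, $r\in R_i$ and $k\in F_i$, with label $r$, above exactly $\pair{k,c_i}$ and $p_{c_i}$.
\end{itemize}
This is a countable strict partial order. Only $p_0,p_1,p_2$ are minimal in $X$. No state $\pair{r,k}$ is minimal in any $X-P_c$, because $k\in X-P_c$.

(A.3) The space. Identify $W$ with the disjoint sum of $X\times2^\omega$ and another Cantor space $V$. Identify $x\in X$ with $(x,000\ldots)$. Let $Z_n\subseteq2^\omega$ consist of the sequences beginning with $0^n1$. Choose pairwise distinct points $z_{n,s}\in Z_n$, for $n\in\omega$ and $s$ a state of $\cB$. In $V$ choose pairwise distinct points $e_i^\varepsilon$ $(i\in I,\ \varepsilon<2)$ which form a sequence converging to a further point $e_\infty$.

(A.4) The structure $\cM(J,h)$. Let $h$ be any selection for $J$, proper or not. There are four groups of states.
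\begin{itemize}
\item \emph{Shadows.} For each $n$ we take a separate copy of the order $\cB$. Its states $\pair{n,s}$ have the labels $(\ell(s),z_{n,s})$.
\item \emph{Ground states.} These are the states $p_0,p_1,p_2$, $\pair{h_i,c_i}$ and $\pair{r,h_i}$ of $\cB$, for $i\in J$ and $r\in R_i$, with their labels and order from $\cB$. They form a downward closed part of $\cB$.
\item \emph{Tests.} For $i\in J$ and $\varepsilon<2$ there is one state with label $e_i^\varepsilon$. It lies above exactly $p_{c_i}$, $\pair{h_i,c_i}$, and the $\pair{r,h_i}$ with $r\in R_i^\varepsilon\cup\{d_i\}$. There is also one state with label $e_\infty$ and nothing below it.
\item \emph{Top states.} Each valuation not yet used as a label gets one state, which lies above all states of the first three groups.
\end{itemize}
There are no other comparisons. The result is a full strict partial order whose chains have at most five elements, so it is smooth. If $h$ is proper, it is injective. The labels below $e_i^\varepsilon$ form a dense subset of $C_i^\varepsilon$, whatever $h_i$ is.

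\medskip
\textbf{(B) The logic does not depend on $h$.}

Let $Y_J$ be the union of the closure of the set of shadow labels with $\{e_\infty\}\cup\{e_i^\varepsilon:i\in J,\ \varepsilon<2\}$. Every ground label is a limit of shadow labels. So $Y_J$ is the closure of the set of labels of the first three groups.

Let $G(A)$ be the closure of the set of labels of those shadows which are minimal in $A$. It depends on neither $J$ nor $h$. We claim that $\cM(J,h)$ represents the function $f_J$ given by $f_J(A):=A$ if $A\cap Y_J=\emptyset$, and otherwise by
\begin{equation}\label{eq:f}
f_J(A):=G(A)\ \cup\ (A\cap\{e_\infty\})\ \cup\ \{e_i^\varepsilon\in A: i\in J,\ A\cap C_i^\varepsilon=\emptyset\}.
\end{equation}

If $A$ misses $Y_J$, all its points are labels of top states, and all are minimal. Suppose $A$ meets $Y_J$. As $A$ is open, it contains a label from the first three groups, so no top state is minimal. The shadows contribute $G(A)$. The tests contribute the other two terms of (\ref{eq:f}), whose union is closed.

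It remains to see that the ground states contribute nothing new. As $A$ is clopen, there is $n_0$ such that
\[
(x,z)\in A\ \Leftrightarrow\ x\in A\qquad\text{for all } x\in X,\ n\ge n_0,\ z\in Z_n .
\]
Let a ground state $s$ be minimal in $A$. The ground states are downward closed in $\cB$, so $s$ is minimal in $A\cap X$ in $\cB$. Hence $\pair{n,s}$ is minimal in $A$ for all $n\geq n_0$. The labels of these shadows converge to $\ell(s)$, so $\ell(s)\in G(A)$. This proves the claim.

Let $\nm_J$ be the relation corresponding to $f_J$. We have shown (1) and (2).

\medskip
\textbf{(C) An injective structure yields a proper selection.}

Put $A_c:=W-(P_c\times2^\omega)$. Note that $A_c\cup A_{c'}=W$ for $c\neq c'$. By (A.2), the shadows minimal in $W$ have labels in $\{p_0,p_1,p_2\}\times2^\omega$. Those minimal in $A_c$ have labels in $(H\cup\{p_0,p_1,p_2\})\times2^\omega$. Both sets are closed, so (\ref{eq:f}) gives
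\begin{equation}\label{eq:two}
f_J(W)\cap H=\emptyset,\qquad f_J(A_c)\cap X\subseteq H\cup\{p_0,p_1,p_2\}.
\end{equation}

For $i\in J$, the point $e=e_i^\varepsilon$ is isolated in $Y_J$. By (\ref{eq:f}), $\cY_e$ consists of the clopen sets which contain $e$ and miss $C_i^\varepsilon$. So $e$ is critical and $C(e)=C_i^\varepsilon$.

Now take any injective structure representing $f_J$. In the rest of (C), the symbols $\prec$, $D$ and $\mu$ refer to this structure. By Fact \ref{fact:inj}(3), each $e_i^\varepsilon$ with $i\in J$ is one of its states, and
\begin{equation}\label{eq:below}
\cl D(e_i^\varepsilon)=C_i^\varepsilon .
\end{equation}

\emph{Case 1: the structure is smooth.} Let $i\in J$. The open set $A_{c_i}$ contains $e_i^0$ and $F_i$, so by (\ref{eq:below}) it meets $D(e_i^0)$. By smoothness there is
\[
h_i\in D(e_i^0)\cap\mu(A_{c_i})\ \subseteq\ C_i^0\cap f_J(A_{c_i}).
\]
As $p_{c_i}\notin A_{c_i}$, (\ref{eq:two}) gives $h_i\in F_i$.

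Suppose $c_i\ne c_j$ and $h_i=h_j$. By Fact \ref{fact:inj}(1), $h_i\in\mu(A_{c_i}\cup A_{c_j})=\mu(W)$. This contradicts (\ref{eq:two}). So $h$ is proper.

\emph{Case 2: the structure is a strict partial order.} Let $i\in J$. As $d_i$ is isolated in both $C_i^0$ and $C_i^1$, (\ref{eq:below}) gives $d_i\prec e_i^0$ and $d_i\prec e_i^1$. By transitivity, irreflexivity and (\ref{eq:meet}),
\[
D(d_i)\subseteq F_i\cup\{p_{c_i}\}.
\]
By (\ref{eq:two}), $d_i\in A_{c_i}-f_J(A_{c_i})$. So there is $h_i\in D(d_i)\cap A_{c_i}$, and then $h_i\in F_i$.

Suppose $c_i\ne c_j$. The set $D(d_i)\cap D(d_j)$ is downward closed, and it is contained in the finite set $F_i\cap F_j$. If it were non-empty, it would contain a point with nothing below it. That point would lie in $\mu(W)\cap H$, contradicting (\ref{eq:two}). So $h_i\neq h_j$, and $h$ is proper.

This proves (3).

\medskip
\textbf{(D) Finite dependence.}

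We must decide whether $f_J(A)\subseteq B$. If $e_\infty\notin A$, then $A$ contains only finitely many $e_i^\varepsilon$, and $f_J(A)$ depends only on which of their indices are in $J$. If $e_\infty\in A-B$, the inclusion fails for all $J$. If $e_\infty\in A\cap B$, then (\ref{eq:f}) applies for all $J$, and only the finitely many $e_i^\varepsilon$ outside $B$ matter. This proves (4).
\end{proof}

The binary relations between formulas form the Cantor space $2^{\cL\times\cL}$. A set is \emph{analytic} if it is the projection of a Borel set. It is \emph{complete analytic} if, in addition, every analytic subset of a zero-dimensional Polish space is a continuous preimage of it. Such a set is not co-analytic. The set of trees on $\omega$ with an infinite branch is complete analytic \cite[Theorem 27.1]{Kec95}.

\begin{theorem}\label{thm:main}
Let $v(\cL)$ be countably infinite. Consider any one of these classes of injective structures:
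\begin{enumerate}
\item the KLM structures,
\item the strict partial orders,
\item the smooth structures,
\item the smooth transitive structures.
\end{enumerate}
The set of consequence relations defined by members of the class is complete analytic. The same holds if only full structures are admitted.
\end{theorem}

\begin{proof}
(A) Hardness. The map $T\mapsto{\nm_{J(T)}}$ is continuous by Lemma \ref{lem:core}(4). If $T$ has an infinite branch, then by Fact \ref{fact:tree} and Lemma \ref{lem:core}(2) the relation is defined by a full structure belonging to all four classes. If it has none, then by Fact \ref{fact:tree} and Lemma \ref{lem:core}(3) the relation is defined by no member of any of them.

(B) The set is analytic. Given a structure in the class, choose a countable $\cU_0\subseteq\cU$ as follows. It contains a dense subset of each $\mu(A)$. Whenever $x\in\cU_0\cap A$ is not minimal in $A$, it also contains some $y\prec x$ with $y\in A$, which we take minimal in $A$ in the smooth cases. This is possible since $\cY$ is countable.

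In the substructure on $\cU_0$, the minimal elements of $A$ are exactly $\mu(A)\cap\cU_0$. So the substructure belongs to the same class and defines the same relation.

A countable structure is coded by a subset of $\omega$, a relation on it, and a sequence of valuations. The statement that such a code belongs to the class and defines $\nm$ quantifies only over numbers and formulas. It is therefore Borel in the code and $\nm$, and we project.

For full structures, choose $\cU_0$ also dense in $W$. Conversely, a structure in the class whose state set is dense can be made full by placing all other valuations above it. This changes no $\mu(A)$ and preserves the class. So we only have to add density to the Borel condition.
\end{proof}

\subsection{Results on uncountable languages}\label{sec:large}

\begin{construction}\label{con:large}
Let $\lambda$ be an infinite cardinal and $I$ an infinite set. The variables are of four sorts: a single variable $a$, variables $q_\xi$ $(\xi<\lambda)$, variables $r_i$ $(i\in I)$, and any number of \emph{idle} variables.

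Let $Q$ be the set of valuations which make $a$ true and all $r_i$ and all idle variables false. It is homeomorphic to $2^\lambda$. Let $p_i$ be the valuation which makes only $r_i$ true.

Given non-empty closed sets $Q_i\subseteq Q$, take one state $p_i$ for each $i$, and a state $\pair{x,i}$ with label $x$ for each $x\in Q_i$. Put $p_j\prec\pair{x,i}$ iff $j\ne i$. This is a KLM structure. Let $f$ be the function it represents.
\end{construction}

\begin{lemma}\label{lem:large}
If $f$ is represented by an injective structure, then the $Q_i$ have pairwise disjoint dense subsets. If they have such subsets, then $f$ is represented by an injective KLM structure.
\end{lemma}

\begin{proof}
Put $A_i:=M(a\vee r_i)$. Then $f(A_i)=Q_i\cup\{p_i\}$, and $f(A_i\cup A_j)=\{p_i,p_j\}$ for $i\ne j$. In an injective representation, $\mu(A_i)\cap Q$ is thus dense in $Q_i$. These sets are pairwise disjoint by Fact \ref{fact:inj}(1).

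Conversely, keep $\pair{x,i}$ only when $x$ lies in the chosen dense subset of $Q_i$. For fixed $A$ and $i$, either all or none of the states $\pair{x,i}$ with $x\in A$ are minimal in $A$. So the closure of $\mu(A)$ does not change.
\end{proof}

\begin{proposition}\label{prop:sharp}
If $|v(\cL)|\ge\cont$, there is a choice function satisfying $(\mu OR)$, $(\mu CUM)$ and $(\mu Iso)$ which no injective structure represents.
\end{proposition}

\begin{proof}
Take $\lambda=\omega$ and index $I$ by the points of $Q$ and one further element $*$. Put $Q_x:=\{x\}$ and $Q_*:=Q$. Use as many idle variables as needed. By Lemma \ref{lem:large} there is no injective representation.

We check $(\mu Iso)$. If $A$ contains no $p_j$, or only $p_*$, then $f(A)\cap Q=A\cap Q$, which has no isolated point. If $A$ contains two of the $p_j$, then $f(A)\cap Q=\emptyset$. So if $x\in Q$ is isolated in $f(A)$, then $p_x$ is the only $p_j$ in $A$. If the same holds for $B$, it holds for $A\cup B$, and $x\in f(A\cup B)$. An isolated point of $f(A)$ outside $Q$ is some $p_j$, and is minimal in every set containing it.
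\end{proof}

Regard a logic as a structure whose elements are the formulas, equipped with the connectives and the relations $\vdash$ and $\nm$. The language $L_{\infty\lambda}$ allows arbitrary conjunctions and disjunctions, and quantifier blocks of length less than $\lambda$.

\begin{proposition}\label{prop:infty}
For every infinite $\lambda$ there are two $L_{\infty\lambda}$-equivalent logics satisfying $P$, on languages of the same size, such that one is defined by an injective KLM structure and the other by no injective structure at all.
\end{proposition}

\begin{proof}
Use Construction \ref{con:large} with all $Q_i=Q$ and with $(2^\lambda)^+$ idle variables. Take $|I|=\lambda$ for the first logic and $|I|=(2^\lambda)^+$ for the second.

The cosets of the group of finitely supported sequences in $2^\lambda$ are dense and pairwise disjoint, and there are $2^\lambda$ of them. On the other hand, $Q$ has only $2^\lambda$ points. So Lemma \ref{lem:large} gives both claims about representation.

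In either logic, $\phi\nm\psi$ holds iff
\begin{itemize}
\item every $p_i$ satisfies $\phi\to\psi$, and
\item if at most one $p_i$ satisfies $\phi$, then every $x\in Q$ satisfies $\phi\to\psi$.
\end{itemize}
As $I$ is infinite in both cases, this condition is preserved by every injective, sort-preserving renaming of the variables of $\phi$ and $\psi$ from one language into the other.

So each sort-preserving bijection between sets of fewer than $\lambda$ variables induces an isomorphism of the sublanguages they generate. It can be extended, in either direction, to cover any set of fewer than $\lambda$ further formulas, since each sort other than $\{a\}$ has at least $\lambda$ members on both sides. The usual back-and-forth induction gives $L_{\infty\lambda}$-equivalence.
\end{proof}

Any set of infinitary sentences lies in some $L_{\infty\lambda}$. So no such set characterizes injective representability for all languages, for any of the classes considered in this paper.

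\subsection{Translation to logics}

\begin{proposition}\label{prop:logic}
The following are equivalent for a propositional language $\cL$.
\begin{enumerate}
\item The relations defined by injective structures are exactly those satisfying $(LLE)$, $(RW)$, $(AND)$, $(SC)$, $(OR)$ and $(Iso)$.
\item $|v(\cL)|<2^{\aleph_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A=M(\phi)$, $B=M(\psi)$ and $U=M(\chi)$. The premise of $(Iso)$ says that $f(A)\cap U=f(B)\cap U=\{x\}$ for some $x$. Its conclusion says that $f(A\cup B)$ meets $U$. By $(\mu OR)$ it can do so only in $x$. A point isolated in both $f(A)$ and $f(B)$ is isolated in both by one clopen set. So, given the other rules, $(Iso)$ is equivalent to $(\mu Iso)$. Now apply Theorem \ref{thm:general} and Proposition \ref{prop:sharp}.
\end{proof}

\begin{remark}
The rule $(Iso)$ is first-order, since $\theta$ follows classically from $\ol{\ol{\phi}}\cup\{\chi\}$ iff $\phi\nm\chi\to\theta$.

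The condition $(\mu IsoT)$ is first-order too. Name a critical $x$ by a pair $(\phi,\chi)$ with $f(M(\phi))\cap M(\chi)=\{x\}$. Then $x\models\theta$ iff $\phi\nm\chi\to\theta$. By Fact \ref{fact:pr} and compactness, $M(\theta)$ misses $C(x)$ iff $\phi\vee\theta\nnm\neg(\phi\wedge\chi)$. So isolation in $C(x)$ and inclusion between sets $C(x)$ can be expressed by quantifying over formulas.
\end{remark}

We now state what Theorem \ref{thm:main} excludes.

\begin{definition}\label{def:post}
Fix a countably infinite $\cL$. A \emph{postulate} is a statement $\forall X_1\ldots\forall X_n\,\Theta$. The $X_k$ range over sets of formulas, relations between formulas, or sequences of formulas. The matrix $\Theta$ may use countable conjunctions and disjunctions, negation, and both quantifiers over formulas. Its atoms may refer to $\nm$, to the $X_k$, to particular formulas, and to any fixed operations and relations on formulas, such as the connectives and $\vdash$.
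\end{definition}

This includes Horn and non-Horn rules, rules with infinitely many premises, and rules asserted for all theories or all valuations. It includes $P$, rational monotony, $(WDR)$ and $(Iso)$.

\begin{corollary}\label{cor:norules}
Let $v(\cL)$ be countably infinite. No finite or countable set of postulates characterizes the relations defined by injective KLM structures. The same holds for each other class in Theorem \ref{thm:main}. In each case $\aleph_1$ postulates suffice.
\end{corollary}

\begin{proof}
The matrix $\Theta$ is a Borel condition on $\nm$ and the $X_k$. So a postulate defines a co-analytic set, and so does a countable set of postulates. A complete analytic set is not co-analytic.

Every analytic set is an intersection of $\aleph_1$ Borel sets \cite[Theorem 25.16]{Kec95}. Each Borel set of relations is defined by an infinitary Boolean combination of statements $\phi\nm\psi$.
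\end{proof}

\subsection{Translation to theory contraction}\label{sec:agm}

\begin{definition}[\cite{AGM85}]
Let $K$ be a deductively closed theory, and let $K\bot\phi$ be the set of maximal subsets of $K$ which do not imply $\phi$. A contraction $\phi\mapsto K-\phi$ is \emph{relational} if $K-\phi=K$ for tautologies, and there is a relation $\le$ on subsets of $K$ such that, for all other $\phi$, the set
\[
\{\Gamma\in K\bot\phi:\Delta\le\Gamma\text{ for all }\Delta\in K\bot\phi\}
\]
is non-empty and has intersection $K-\phi$.
\end{definition}

Every such contraction satisfies the six basic postulates of \cite{AGM85}: closure, inclusion, vacuity, success, extensionality and recovery. We add two more:
\begin{quote}
$(K{-}7)$\quad $(K-\phi)\cap(K-\psi)\subseteq K-(\phi\wedge\psi)$.

\smallskip
$(K{-}Iso)$\quad If $\ol{(K-\phi)\cup\{\chi\}}=\ol{(K-\psi)\cup\{\chi\}}$, and this theory is complete and consistent, then $\neg\chi\notin K-(\phi\wedge\psi)$.
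\end{quote}

\begin{corollary}
Let $v(\cL)$ be countable.
\begin{enumerate}
\item A contraction of $K$ is relational iff it satisfies the six basic postulates, $(K{-}7)$ and $(K{-}Iso)$.
\item Let $v(\cL)$ be infinite and $K\ne\ol{\emptyset}$. Consider the contractions that select the maximal members of $K\bot\phi$ under a strict partial order. No countable set of postulates characterizes them. (Read Definition \ref{def:post} with $\psi\in K-\phi$ in place of $\phi\nm\psi$.)
\end{enumerate}
\end{corollary}

\begin{proof}
Under the basic postulates, $f(M(\neg\phi)):=M(K-\phi)\cap M(\neg\phi)$ defines a choice function. It is non-empty on non-empty sets, $f(A)=A\cap M(K)$ whenever $A$ meets $M(K)$, and
\[
M(K-\phi)=M(K)\cup f(M(\neg\phi)).
\]

For $x\notin M(K)$ put $K_x:=K\cap\Th(x)$. These theories are distinct. For non-tautological $\phi\in K$ we have $K\bot\phi=\{K_x:x\in M(\neg\phi)\}$, and for $\phi\notin K$ we have $K\bot\phi=\{K\}$. Translate between $\le$ and $\prec$ by letting $K_y\le K_x$ iff $y\not\prec x$, with $K\le K$. Then the contraction is relational iff some injective structure with state set $W-M(K)$ gives $f(A)=\cl\mu(A)$ for all $A$ missing $M(K)$.

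This holds iff $f$ is represented by a full injective structure. In one direction we restrict the structure. In the other we add $M(K)$ as an antichain below all other points.

(1) By Theorem \ref{thm:general}, it remains to compare the conditions. Put $A=M(\neg\phi)$ and $B=M(\neg\psi)$. If $A\cup B$ meets $M(K)$, the corresponding instances of $(K{-}7)$ and $(\mu OR)$ both hold automatically. Otherwise they are equivalent.

Likewise, $(K{-}Iso)$ and $(\mu Iso)$ hold automatically when the isolated point $x$ lies in $M(K)$. If $x\notin M(K)$, then $A$ and $B$ miss $M(K)$, and we can shrink the set isolating $x$ so that it lies inside $A$. The equivalence then follows as in Proposition \ref{prop:logic}.

(2) Choose a non-empty clopen set $W'$ missing $M(K)$, and carry out the construction of Lemma \ref{lem:core} in the Cantor space $W'$. Define
\[
g_J(A):=\begin{cases}
A\cap M(K) & \text{if $A$ meets $M(K)$},\\
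f_J(A\cap W') & \text{if $A$ misses $M(K)$ and meets $W'$},\\
A & \text{otherwise}.
\end{cases}
\]
The corresponding contraction depends continuously on $J$.

If $J$ has a proper selection $h$, place $M(K)$ below $\cM(J,h)$ and all remaining valuations above it. This gives a strict partial order which induces the contraction. Conversely, any strict partial order inducing the contraction restricts to one on $W'$ representing $f_J$, so $J$ has a proper selection. By Fact \ref{fact:tree}, the set of these contractions is not co-analytic, and we conclude as in Corollary \ref{cor:norules}.
\end{proof}

\end{document}
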